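# Harmonic maps onto ring domains by perturbing the identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kovalev and Li proved that a doubly connected domain with Dini-smooth boundary is the image, under a harmonic homeomorphism, of every doubly connected domain of slightly larger modulus. We give a short elementary proof that needs only a $C^1$ boundary. The maps are $z+tv(z)$, where $v$ is one fixed harmonic vector field pointing into the domain. In an independent supplement we remove the boundary hypothesis altogether, answering a question of Kovalev and Li.

## 1. Introduction

A *ring* is a domain $D\subset\mathbb C$ whose complement in the Riemann sphere has two components, neither of them a point. It is conformally equivalent to exactly one annulus
$$A_m=\{1<|z|<e^m\},\qquad 0<m<\infty,$$
and $\operatorname{Mod}D=m$ is its modulus. The other doubly connected domains are assigned modulus $\infty$.

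**Known results.** Iwaniec, Kovalev and Onninen determined when there is a harmonic homeomorphism between two round annuli [4], proving Nitsche's conjecture. They also showed [5] that a ring $\Omega$ admits a harmonic homeomorphism onto a ring $D$ whenever some affine image of $D$ has larger modulus than $\Omega$. One case of that proof was completed in [6].

The main theorem of Kovalev and Li [6, Theorem 2] says that a ring $D$ bounded by Dini-smooth Jordan curves has the following property.

> **(H)** There is $\varepsilon>0$ such that every doubly connected domain $\Omega$ with $\operatorname{Mod}D<\operatorname{Mod}\Omega<\operatorname{Mod}D+\varepsilon$ admits a harmonic homeomorphism onto $D$.

They asked whether Dini-smoothness can be dropped [6, Question 1]. They also treated rings whose modulus is increased by some affine map, and rings whose complement lies in a line [6, Theorem 3]. I know of no other proof of their main theorem and no earlier answer to their question.

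**What is new.** Our main purpose is a simple proof of the following statement. As usual, smooth curves have nonvanishing tangent vectors. Dini-smooth curves are $C^1$, so the statement contains the Kovalev–Li theorem.

**Theorem 1.** *Every ring bounded by two $C^1$ Jordan curves has property* (H).

The proof in [6] perturbs a conformal map $f:A_m\to D$, and its work lies in showing that the perturbed map is injective. This takes three steps:

- the Kellogg–Warschawski theorem, which makes $f'$ continuous and nonzero up to the boundary;
- two reflection arguments with gradient estimates, which give convergence of derivatives up to the boundary;
- the argument principle for harmonic maps.

We perturb the identity instead, and all three steps disappear. Injectivity is automatic, and the only estimate is one application of the maximum principle. The complete proof is in Section 2.

Section 3 is a supplement, not needed for Theorem 1. It uses deeper tools to answer the question.

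**Theorem 2.** *Every ring has property* (H).

## 2. Proof of Theorem 1

We use two textbook properties of the modulus, due to Grötzsch (see [1], [7]).

- **(M1)** If two rings $D,D'$ both separate a point $p$ from $\infty$, and $\overline D$ is a compact subset of $D'$, then $\operatorname{Mod}D<\operatorname{Mod}D'$.
- **(M2)** A $K$-quasiconformal diffeomorphism changes the modulus by a factor of at most $K$.

Let $n$ be the inner unit normal on $\partial D$. Call a continuous vector field $V$, defined near $\overline D$, *inward* if $\langle V,n\rangle>0$ on $\partial D$. For such a field and all sufficiently small $t>0$,
$$z+tV(z)\in D\quad(z\in\overline D),\qquad \zeta-tV(\zeta)\notin\overline D\quad(\zeta\in\partial D).\tag{1}$$
Indeed, near $\zeta_0\in\partial D$ write $D=\{\rho>0\}$ with $\rho\in C^1$ and $\nabla\rho(\zeta_0)=n(\zeta_0)$. Then $\rho(z+tV(z))$ is strictly increasing in $t$ for $(z,t)$ near $(\zeta_0,0)$, and compactness of $\overline D$ gives (1).

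**Lemma.** *There is an inward vector field $v$ that is harmonic in a neighbourhood of $\overline D$.*

This also follows at once by applying Walsh's classical harmonic approximation theorem [9] to $n$. We give a direct proof by the standard barrier method.

*Proof.* Approximating $n$ by a polynomial in $x,y$ gives a polynomial inward field $N$. By (1), after multiplying $N$ by a small positive constant, the points
$$\zeta-sN(\zeta),\qquad \zeta\in\partial D,\quad 0<s\le1,$$
lie outside $\overline D$. Fix a disc $B$, of diameter $d$, containing these points and $\overline D$.

Let $0<\delta<1$. The points with $\delta\le s\le1$ form a compact set $E$ disjoint from $\overline D$. Choose a polygonal domain $G\supset\overline D$ with $\overline G\subset B\setminus E$. Let $v$ solve the Dirichlet problem in $G$ with $v=N$ on $\partial G$.

Fix $\zeta\in\partial D$, and put $a=\zeta-\delta N(\zeta)$ and $b=\zeta-N(\zeta)$. With the principal cube root, the function
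$$\beta(z)=\operatorname{Re}\Big(\frac{z-a}{z-b}\Big)^{1/3}$$
is harmonic off the segment $[a,b]\subset E$. On $\overline G$ it satisfies
$$\beta(z)\ge\frac12\Big|\frac{z-a}{z-b}\Big|^{1/3}\ge\frac{|z-a|}{2d}.$$
Since $N$ is Lipschitz on $B$, we get $|N-N(a)|\le C\beta$ on $\overline G$, with $C$ independent of $\zeta$ and $\delta$. The subharmonic function $|v-N(a)|-C\beta$ is therefore nonpositive on $\partial G$, and hence in $G$. Thus
$$|v(\zeta)-N(\zeta)|\le 2C\beta(\zeta)=2C\delta^{1/3}.$$
So $v$ is inward when $\delta$ is small. ∎

*Proof of Theorem 1.* Fix a point $p$ inside the inner boundary curve. Multiplying $v$ by a cutoff function and a small positive constant, we may assume that $v\in C_c^\infty(\mathbb C)$, that $v(p)=0$, and that $v$ is $\frac12$-Lipschitz. It remains inward and harmonic in a neighbourhood $U$ of $\overline D$. For $0\le t\le1$ put
$$H_t(z)=z+tv(z),\qquad D_t=H_t^{-1}(D).$$
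Being the identity plus a smooth contraction, $H_t$ is a diffeomorphism of $\mathbb C$. It fixes $p$, so $D_t$ is a ring separating $p$ from $\infty$. For a small fixed $\tau>0$ we have three facts.

1. *The map $H_t:D_t\to D$ is harmonic for $0\le t\le\tau$.* Every point of $D_t$ lies within $t\sup|v|$ of $D$, so $D_t\subset U$.

2. *$\operatorname{Mod}D_\tau>\operatorname{Mod}D$.* By (1) we have $\overline D\subset D_\tau$, so (M1) applies.

3. *$\operatorname{Mod}D_t$ is continuous in $t$.* The map $H_s^{-1}\circ H_t$ takes $D_t$ onto $D_s$, and tends to the identity in $C^1(\overline{D_t})$ as $s\to t$. So (M2) applies with $K\to1$.

Put $\varepsilon=\operatorname{Mod}D_\tau-\operatorname{Mod}D$, and let $\Omega$ be as in (H). Since $D_0=D$, the intermediate value theorem gives $t\in(0,\tau)$ with $\operatorname{Mod}D_t=\operatorname{Mod}\Omega$. A conformal map of $\Omega$ onto $D_t$, followed by $H_t$, is a harmonic diffeomorphism of $\Omega$ onto $D$. ∎

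**Remark.** For $D=\{r<|z|<R\}$ one can take $v(z)=rR/\bar z-z$ near $\overline D$, and the $H_t$ are then Nitsche's radial maps. Pulling back the target and applying the intermediate value theorem is a device used in [5, §4] with affine and radial maps. The new point is to use an inward field, so that the modulus increases simply by inclusion.

## 3. Supplement: proof of Theorem 2

Let $D$ be any ring. Put $m_0=\operatorname{Mod}D$ and $A=A_{m_0}$. Let $f:A\to D$ be conformal, and put $\kappa=\overline{f'}/f'$. Integrals over plane sets are with respect to area, and $\|\cdot\|$ is the supremum norm.

Following Hengartner and Schober [3], we obtain a harmonic map by solving $\overline{h_{\bar w}}=\omega h_w$ with $\omega$ holomorphic. We solve it by the classical fixed-point method for quasilinear Beltrami equations. The new point is that some monomial $\omega$ increases the modulus to first order.

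Besides Schauder's fixed point theorem and Weyl's lemma, we use two known results.

**(B)** *If $F$ is holomorphic and injective in the unit disc $\mathbb D$, then $\int_{\mathbb D}|F'|^{-1}<\infty$.*

This is the case $p=3$ of Brennan's theorem [2] that $\int_{F(\mathbb D)}|(F^{-1})'|^p<\infty$ for $4/3<p<3+\tau_0$, with an absolute constant $\tau_0>0$. See also [8].

**(Q)** *For each $\mu\in L^\infty(A)$ with $\|\mu\|\le\frac12$ there is a unique quasiconformal map $\Phi_\mu$ of $A$ onto an annulus $A_{m(\mu)}$ such that $\partial_{\bar z}\Phi_\mu=\mu\,\partial_z\Phi_\mu$ and the continuous extension of $\Phi_\mu$ to $\overline A$ fixes $1$. These maps form a relatively compact subset of $C(\overline A)$. Both $\Phi_\mu\in C(\overline A)$ and $m(\mu)$ depend continuously on $\mu\in L^\infty(A)$.*

This is the measurable Riemann mapping theorem for an annulus [1], [7]. For the last two assertions, extend $\Phi_\mu$ by repeated reflection to a $3$-quasiconformal map of the sphere fixing $0,1,\infty$. Such maps form a compact family. As $\mu'\to\mu$, the maximal dilatation of $\Phi_{\mu'}\circ\Phi_\mu^{-1}$ tends to $1$, so this map tends to the identity.

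### Step 1. A lower bound for the modulus

Put $L(\mu)=\frac1\pi\operatorname{Re}\int_A\mu z^{-2}$. We claim that
$$m(\mu)\ge m_0+L(\mu)-4m_0\|\mu\|^2\qquad\text{when }\|\mu\|\le\tfrac12.\tag{2}$$

This is the usual length–area argument. Write $\Phi=\Phi_\mu$ and $\lambda=\mu\bar z/z$. The image of each circle $|z|=r$ in $A$ winds once around $0$. So for almost every $r$,
$$2\pi\le\int_0^{2\pi}\frac{|\Phi_\theta|}{|\Phi|}\,d\theta=\int_0^{2\pi}\frac{r|\Phi_z||1-\lambda|}{|\Phi|}\,d\theta .$$
Integrate against $dr/r$ and apply the Cauchy–Schwarz inequality. Since $\int_A|\Phi_z|^2(1-|\lambda|^2)|\Phi|^{-2}=2\pi m(\mu)$ by change of variables, we obtain
$$m_0^2\le m(\mu)\,I,\qquad I=\frac1{2\pi}\int_A\frac{|1-\lambda|^2}{1-|\lambda|^2}\,\frac1{|z|^2}.$$
For $|\lambda|\le\frac12$,
$$\frac{|1-\lambda|^2}{1-|\lambda|^2}=1-2\operatorname{Re}\lambda+\frac{2|\lambda|^2(1-\operatorname{Re}\lambda)}{1-|\lambda|^2}\le1-2\operatorname{Re}\lambda+4|\lambda|^2 .$$
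Hence $I\le m_0-L(\mu)+4m_0\|\mu\|^2$. Now $m(\mu)\ge m_0^2/I\ge2m_0-I$ gives (2).

### Step 2. A direction in which the modulus increases

We claim that
$$\int_A\bar z^{\,k}\kappa\,z^{-2}\ne0\quad\text{for some }k\in\mathbb Z.\tag{3}$$

First, $1/f'\in L^1(A)$. To see this, let $\Delta$ be a small disc centred at a point $\zeta\in\partial A$, and let $\psi:\mathbb D\to A\cap\Delta$ be conformal. By reflection, $\psi$ extends conformally across $\psi^{-1}(\zeta)$. Applying (B) to $f\circ\psi$ and changing variables shows that $1/f'$ is integrable near $\zeta$. Compactness of $\partial A$ gives integrability on $A$.

Suppose (3) fails. Then $\int_A\bar q\,\kappa z^{-2}=0$ for every Laurent polynomial $q$. The same holds for every holomorphic $q\in L^1(A)$, because $\kappa z^{-2}$ is bounded and the Fejér means of the Laurent series of $q$ converge to $q$ in $L^1(A)$. Taking $q=z^j/f'$ gives
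$$\int_A\frac{\bar z^{\,j}}{z^2f'}=0\qquad\text{for all }j\in\mathbb Z.$$
Thus every Laurent coefficient of $1/(z^2f')$ vanishes, which is absurd. This proves (3).

### Step 3. A fixed point

By (3), choose $k\in\mathbb Z$ and $c\in\mathbb C$ with $L(c\bar z^{\,k}\kappa)=3$. For $0<\eta\le\frac12$ put
$$X=\{\Psi\in C(\overline A):\|\Psi-\mathrm{id}\|\le\eta\},\qquad \nu(\Psi)=c\,\overline\Psi^{\,k}\kappa .$$
Functions in $X$ satisfy $\frac12\le|\Psi|\le e^{m_0}+\frac12$, so $\nu:X\to L^\infty(A)$ is bounded and continuous. Fix $\eta$ so small that $L(\nu(\Psi))\ge2$ on $X$. By (Q) and (2), there is $\varepsilon>0$ such that for all $\Psi\in X$ and $0\le t\le\varepsilon$,
$$\|t\nu(\Psi)\|\le\tfrac12,\qquad \Phi_{t\nu(\Psi)}\in X,\qquad m(t\nu(\Psi))\ge m_0+t.\tag{4}$$

Let $m_0<M<m_0+\varepsilon$, and let $P:\mathbb R\to[0,\varepsilon]$ be the nearest-point projection. Consider the map
$$(\Psi,t)\longmapsto\Big(\Phi_{t\nu(\Psi)},\ P\big(t+M-m(t\nu(\Psi))\big)\Big).$$
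It is a continuous self-map of the closed convex set $X\times[0,\varepsilon]$, and its image is relatively compact. By Schauder's theorem it has a fixed point $(\Phi,t)$.

We have $t\ne0$, because $P(M-m_0)>0$. We also have $t\ne\varepsilon$, because by (4) the argument of $P$ is at most $M-m_0<\varepsilon$. So $t$ is an interior point of $[0,\varepsilon]$, and the fixed point equation forces $m(t\nu(\Phi))=M$. Thus $\Phi$ maps $A$ quasiconformally onto $A_M$, and
$$\Phi_{\bar z}=tc\,\overline\Phi^{\,k}\kappa\,\Phi_z.\tag{5}$$

### Step 4. Harmonicity

By (5) and the chain rule, $g=\Phi\circ f^{-1}:D\to A_M$ satisfies $g_{\bar\zeta}=tc\,\bar g^{\,k}g_\zeta$. Its inverse $h:A_M\to D$ is quasiconformal. Differentiating $g(h(w))=w$ with respect to $\bar w$ gives
$$\overline{h_{\bar w}}=\omega h_w\quad\text{a.e.},\qquad \omega(w)=-t\bar c\,w^k,$$
and $|\omega|\le\frac12$ on $A_M$ by (4).

Apply $\partial_{\bar w}$ in the sense of distributions. Since $\omega$ is holomorphic, $S=h_{w\bar w}$ satisfies $\overline S=\omega S$. Hence $S=\bar\omega\overline S=|\omega|^2S$, and so $S=0$. By Weyl's lemma, $h$ is a harmonic homeomorphism of $A_M$ onto $D$.

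Every doubly connected domain of modulus $M$ is conformally equivalent to $A_M$, and $M\in(m_0,m_0+\varepsilon)$ was arbitrary. This proves Theorem 2. ∎
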